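\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SN}{S_N^+}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Linf}{{\rm L}^\infty}
\title{Free wreath products and ordinary free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fima and Troupel on exactness, the Haagerup property, hyperlinearity, co-amenability and K-amenability for the free wreath product $G\wr_*\SN$, and of their formula for its Haar state. We show that the $N\times N$ matrices over the C*-algebra of $G\wr_*\SN$ form a single amalgamated free product, and that the crossed product of the reduced C*-algebra by a finite group of translations is a matrix algebra over a free product without amalgamation.
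\end{abstract}

\maketitle

\section{Introduction}

Bichon \cite{Bi04} associated to every compact quantum group $G$ its free wreath product $G\wr_*\SN$ by Wang's quantum permutation group \cite{Wa98}. Its operator algebras were first studied through representation theory, see for instance \cite{LT16}. Fima and Troupel \cite{FT24} then computed the Haar state and deduced that the main approximation properties pass from $G$ to $G\wr_*\SN$. The purpose of this paper is to give a simpler proof of these two results.

We keep their terminology. The dual $\widehat G$ is \textit{exact} if $C_r(G)$ is exact, and has the \textit{Haagerup property} if $\Linf(G)$ has it. For $G$ of Kac type, $\widehat G$ is \textit{hyperlinear} if $\Linf(G)$ is \textit{embeddable}, that is, embeds tracially in an ultrapower of the hyperfinite ${\rm II}_1$ factor. \textit{Co-amenability} of $G$ means that the canonical map $C(G)\to C_r(G)$ is injective, and \textit{K-amenability} of $\widehat G$ means that it is a KK-equivalence.

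\begin{theoremA}[Fima--Troupel]\label{THMA}
Let $G$ be a compact quantum group, $N\geq1$ and $\GG=G\wr_*\SN$.
\begin{enumerate}
\item $\widehat\GG$ is exact if and only if $\widehat G$ is.
\item $\widehat\GG$ has the Haagerup property if and only if $\widehat G$ does.
\item For $G$ of Kac type, $\widehat\GG$ is hyperlinear if and only if $\widehat G$ is.
\item For $N\geq2$, $\GG$ is co-amenable in exactly the following cases: $G$ is trivial and $N\leq4$, or $G\simeq\Z/2\Z$ and $N=2$.
\item $\widehat\GG$ is K-amenable if and only if $\widehat G$ is.
\end{enumerate}
\end{theoremA}

In \cite{FT24}, $C(\GG)$ is written as the fundamental algebra of a tree of C*-algebras with $N+1$ vertices. The proof then uses the theory of graphs of operator algebras and their KK-theory \cite{FF14,FG18}, an induction along $N$ amalgamated free products, and the permanence theorems with amalgamation of \cite{BDJ08,CKSVW23}. The sequel \cite{FT25} treats more general free wreath products by a block decomposition. We use instead the following two isomorphisms, in which $C_\bullet$ stands for the full or the reduced C*-algebra and $\Z_N=\Z/N\Z$.

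\begin{theoremA}\label{THMB}
Let $\GG=G\wr_*\SN$, with Haar state $h$.
\begin{enumerate}
\item There is an isomorphism with a full, respectively reduced, amalgamated free product
$$M_N(C_\bullet(\GG))\simeq\big(C_\bullet(G)\ot\C^{N^2}\big)\underset{\C^{N^2}}{*}M_N(C_\bullet(\SN)),$$
under which $\tr\ot h$ is the free product state.
\item The group $\Z_N^2$ acts on $C_r(\GG)$ by translations, and there is a state preserving isomorphism
$$C_r(\GG)\rtimes\Z_N^2\simeq M_N\big(C_r(G)*Q_N\big),$$
where $Q_N$ is a corner of $C_r(\SN)\rtimes\Z_N^2$ and $*$ is the reduced free product over $\C$.
\end{enumerate}
\end{theoremA}

Both come from one observation. The $N^2$ generators $u_{ij}$ of $C(\SN)$ do not commute in general, but the projections $e_{ii}\ot u_{ij}$ form a partition of unity in $M_N(C(\SN))$, and translations permute them simply transitively. The first fact puts all the defining relations of $C(\GG)$ in one amalgamation. The second one removes this amalgamation.

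Assertions $(1)$--$(3)$ of Theorem \ref{THMA} are thereby reduced to permanence under ordinary free products. For $(5)$ we still quote the KK-theory of one amalgamated free product \cite{FG20}. Assertion $(4)$ is proved by counting projections, whereas \cite{FT24} relies on the structure theory of free product von Neumann algebras. As in \cite{FT24}, the case of trivial $G$, which concerns $\SN$ alone, is taken from the literature. The further applications in \cite{FT24}, to factoriality, maximal amenability and K-groups, are not discussed here.

Several ingredients have antecedents. Recognizing a free product state as a Haar state because the span of the reduced words is invariant is the method of \cite{Wa95,Ve04}. It is also the strategy of \cite{FT24}, and Equation \eqref{EqZ} below is a form of a lemma in \cite[Section 2.6]{FT24}. Gathering the $N$ copies of $C(G)$ in one homomorphism $\rho$ is the starting point of \cite{FT25}. Finding free products in corners is a technique of Voiculescu and Dykema, see \cite{Dy93}. Crossed products by finite abelian groups are used in \cite{BEHY22} to compare quantum automorphism groups, and crossed products also appear in the study \cite{FQ25} of free wreath products by finite group duals. The argument for $(4)$ adapts the classical paradoxical decomposition of a free product of groups.

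Section 2 fixes notations and states the results that we quote. Section 3 proves Theorem \ref{THMB} and the Haar state formula, and Section 4 proves Theorem \ref{THMA}. We also cover the versions of \cite{FT24} with amalgamation over a dual quantum subgroup $H$. For Theorems \ref{THMA} and \ref{THMB}, the reader may put $C(H)=\C$ and $E_H=h_G$ throughout.

\section{Preliminaries}

\subsection{Notations}

As in \cite{FT24}, C*-algebras and preduals are separable. We write $\odot$ for the algebraic tensor product and $\ot$ for the minimal or von Neumann one. The algebra $M_N(\C)$ has matrix units $e_{ij}$ and normalized trace $\tr$, and $M_N(A)=M_N(\C)\ot A$. Matrix indices run over $\Z_N$. For subspaces $V,V'$ of an algebra, $VV'$ is the linear span of the products.

\subsection{Compact quantum groups}\label{SectionCQG}

For a compact quantum group (CQG) $G$ \cite{Wo98}, let $\Pol(G)$ be the span of the coefficients of the irreducible unitary representations $u^x$, $x\in\Irr(G)$, and $C(G)$ its enveloping C*-algebra. We denote by $\varepsilon_G$ the counit, by $h_G$ the Haar state, and by $\lambda_G:C(G)\to C_r(G)$ its GNS representation. Since $h_G$ is faithful on $C_r(G)$, $G$ is co-amenable if and only if $h_G$ is faithful on $C(G)$. By \cite[Theorem 1.4]{Ve04},
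\begin{equation}\label{EqK}
\widehat G\text{ is K-amenable}\iff\lambda_G^*(\alpha)=[\varepsilon_G]\text{ for some }\alpha\in KK(C_r(G),\C).
\end{equation}

A \textit{dual quantum subgroup} $H$ of $G$ is given by a Hopf $*$-subalgebra $\Pol(H)\subset\Pol(G)$. Let $\Pol(G)^\circ$ be the span of the coefficients of the $u^x$ with $x\notin\Irr(H)$. Then $C_\bullet(H)\subset C_\bullet(G)$, and the projection onto $\Pol(H)$ along $\Pol(G)^\circ$ extends to a Haar state preserving conditional expectation $E_H:C_\bullet(G)\to C_\bullet(H)$, faithful in the reduced case (\cite[Proposition 2.2]{Ve04}, \cite[Theorem 3.1]{Ch14}).

\subsection{Quantum permutation group}\label{SectionQperm}

$C(\SN)$ is the universal unital C*-algebra generated by projections $u_{ij}$ such that each row and each column of $(u_{ij})$ is a partition of unity, with $\Delta(u_{ij})=\sum_ku_{ik}\ot u_{kj}$. Its Haar state $h_S$ is a trace and $h_S(u_{ij})=1/N$. The quantum group $\SN$ is co-amenable if and only if $N\leq4$ \cite{Ba99}. For every $N$, its dual is exact and has the Haagerup property \cite{Br13}, is hyperlinear \cite{BCF20} and is K-amenable \cite{Vo17}.

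\subsection{Free wreath products}

Fix a CQG $G$ with a dual quantum subgroup $H$, and let $\GG=G\wr_{*,H}\SN$ \cite{Bi04,Fr21}. Thus $C(\GG)$ is the universal unital C*-algebra generated by $C(\SN)$ and the images of unital $*$-homomorphisms $\nu_i:C(G)\to C(\GG)$, $i\in\Z_N$, which have a common restriction $\nu$ to $C(H)$ and satisfy $[\nu_i(a),u_{ij}]=0$ for all $a,i,j$. In particular $\nu(C(H))$ commutes with $C(\SN)$. The comultiplication extends that of $\SN$ and, in Sweedler's notation,
\begin{equation}\label{EqDelta}
\Delta(\nu_i(a))=\sum_k\nu_i(a_{(1)})u_{ik}\ot\nu_k(a_{(2)}),\qquad a\in\Pol(G).
\end{equation}
We write $h$ and $\varepsilon$ for the Haar state and the counit of $\GG$. One has $\varepsilon\circ\nu_i=\varepsilon_G$. For trivial $H$, $\GG$ is $G\wr_*\SN$.

\subsection{Free products of operator algebras}\label{SectionFree}

Let $A_0\subset A_1,A_2$ be unital inclusions of C*-algebras with conditional expectations $E_k:A_k\to A_0$. A \textit{reduced word} is a non-empty product whose letters come alternately from $\ker E_1$ and $\ker E_2$. Suppose that $E_1,E_2$ are faithful and fix a faithful state on $A_0$. The reduced amalgamated free product is then the unique quotient of the full one carrying a state which extends the given one, vanishes on reduced words, and has a faithful GNS representation. This is the \textit{free product state}, and the von Neumann free product is the bicommutant in its GNS representation. We quote the following facts.
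\begin{itemize}
\item[(F1)] For $A_0=\C$, reduced free products preserve exactness \cite{Dy04}, and von Neumann free products preserve the Haagerup property \cite[Section 4]{CS15} and, for traces, embeddability \cite{Po95,Vo98}.
\item[(F2)] The map from the full to the reduced amalgamated free product is a KK-equivalence \cite[Section 3]{FG20}.
\item[(F3)] Even when the $E_k$ are not faithful, the KK-groups of $A_0$, $A_1\oplus A_2$ and the full amalgamated free product form six-term exact sequences \cite[Section 4]{FG20}. They come from the mapping cone of $A_0\to A_1\oplus A_2$ and are therefore natural. By the five lemma, a morphism between two such triples $(A_0,A_1,A_2)$ which is a KK-equivalence on each $A_k$ induces a KK-equivalence of the full amalgamated free products.
\end{itemize}
The three properties in (F1) pass to matrix algebras and to subalgebras, possibly with a different unit. For the Haagerup property in the non-tracial case, we only use unital subalgebras with a state preserving normal conditional expectation.

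\section{Free wreath products as free products}

\subsection{The full version}

The projections $p_{ij}=e_{ii}\ot u_{ij}$ form a partition of unity in $M_N(C(\SN))$, so they span an algebra $D\simeq\C^{N^2}$. Put $\tau=\tr\ot h_S$. The $\tau$-preserving conditional expectation onto $D$ is $E_D(x)=N^2\sum_{i,j}\tau(xp_{ij})p_{ij}$. Consider
$$A_0=C(H)\ot D,\qquad A_1=C(G)\ot D,\qquad A_2=C(H)\ot_{\max}M_N(C(\SN)),$$
with the conditional expectations $E_H\ot\id$ and $\id\ot E_D$ onto $A_0$. Let $A=A_1*_{A_0}A_2$ be the full amalgamated free product, and define
$$\rho:C(G)\to M_N(C(\GG)),\qquad\rho(a)=\sum_ie_{ii}\ot\nu_i(a).$$

\begin{proposition}\label{PropFull}
There is an isomorphism $\pi:A\to M_N(C(\GG))$ which is $\rho$ on $C(G)$ and the canonical map on $M_N(C(\SN))$.
\end{proposition}

\begin{proof}
The homomorphism $\pi$ exists since $\rho(C(G))$ commutes with $D$ and $\rho(C(H))=1\ot\nu(C(H))$ commutes with $M_N(C(\SN))$.

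Conversely, $A$ contains $M_N(\C)$ unitally, so $A=M_N(\C)\ot B$, where the relative commutant $B$ contains $C(H)$ and $C(\SN)$. Each $a\in C(G)\subset A$ commutes with $e_{ii}=\sum_jp_{ij}$. Hence $a=\sum_ie_{ii}\ot\nu_i'(a)$ for unital $*$-homomorphisms $\nu_i':C(G)\to B$, which agree on $C(H)$. Since $a$ commutes with $p_{ij}$, $\nu_i'(a)$ commutes with $u_{ij}$. The universal property gives $\mu:C(\GG)\to B$, and $\id\ot\mu$ is inverse to $\pi$ on generators.
\end{proof}

From now on we identify $A$ with $M_N(C(\GG))$.

\subsection{The reduced version}

Let $A_r$ be the reduced free product of $C_r(G)\ot D$ and $C_r(H)\ot M_N(C_r(\SN))$ over $C_r(H)\ot D$, this last algebra carrying the state $h_H\ot\tau$. Let $\omega$ be the free product state, pulled back by the canonical surjection $A\to A_r$.

\begin{theorem}\label{ThmHaar}
One has $\omega=\tr\ot h$. Consequently $\pi$ descends to a state preserving isomorphism $A_r\simeq M_N(C_r(\GG))$, which extends to the von Neumann algebras.
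\end{theorem}

\begin{proof}
Let $\delta=\id\ot\Delta:A\to A\ot C(\GG)$, and call a subspace $V\subset A$ \textit{invariant} if $\delta(V)\subset V\odot C(\GG)$. Products of invariant subspaces are invariant. Set
$$V_0=\rho(\Pol(H))D,\qquad V_1=\rho(\Pol(G)^\circ)D,\qquad Z=M_N(\Pol(\SN))\cap\ker E_D,\qquad V_2=V_0Z.$$
The spaces $V_0$ and $V_1$ are invariant, because \eqref{EqDelta} gives
\begin{equation}\label{EqV}
\delta(\rho(a)p_{ij})=\sum_k\rho(a_{(1)})p_{ik}\ot\nu_k(a_{(2)})u_{kj}.
\end{equation}
Taking $a=1$, we see that $p_{ij}\ot1=\sum_k\delta(p_{ik})(1\ot u_{jk})$. For $z\in Z$, the invariance of $h_S$ now gives
\begin{equation}\label{EqZ}
(\tau\ot\id)\big(\delta(z)(p_{ij}\ot1)\big)=\sum_k\tau(zp_{ik})u_{jk}=0\quad\text{for all }i,j.
\end{equation}
Thus $Z$ is invariant. Hence so are $V_2$ and the span $W$ of all non-empty alternating products of $V_1$ and $V_2$.

The state $\omega$ vanishes on $W$, so the identity $(\omega\ot\id)\delta(x)=\omega(x)1$ holds on $W$, both sides being zero. It holds on $V_0$ by \eqref{EqV}, the invariance of $h_H$ and $\sum_ku_{kj}=1$. For $k=1,2$, $V_k$ is a $V_0$-bimodule and $V_0+V_k$ is a dense subalgebra of $A_k$. Therefore $V_0+W$ is dense in $A$, and the identity holds on $A$. Since $\omega$ restricts to $\tr$ on $M_N(\C)$, applying $h$ yields
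$$\omega(x)=(\omega\ot h)\delta(x)=\omega\big((\id\ot h)(x)\ot1\big)=(\tr\ot h)(x).$$
Finally, $A_r$ and $M_N(C_r(\GG))$ are both the image of $A$ in the GNS representation of this state.
\end{proof}

This proves Theorem \ref{THMB}$(1)$. Reading off matrix entries gives the formula of \cite[Theorem 3.2]{FT24}. Call a word
$$x=b_0\nu_{i_1}(a_1)b_1\cdots\nu_{i_n}(a_n)b_n,\qquad n\geq1,\quad a_k\in C_\bullet(G),\quad b_k\in C_\bullet(\SN),$$
\textit{admissible} if $E_H(a_k)=0$ for all $k$, and $h_S(b_ku_{i_kj})=0$ for all $j$ whenever $1\leq k<n$ and $i_k=i_{k+1}$.

\begin{corollary}\label{CorHaar}
The Haar state is the unique state on $C_\bullet(\GG)$ which vanishes on admissible words and satisfies $h(\nu(c)b)=h_H(c)h_S(b)$ for $c\in C_\bullet(H)$, $b\in C_\bullet(\SN)$.
\end{corollary}

\begin{proof}
The second formula is the equality $\omega=\tr\ot h$ on $A_2$. If $x$ is admissible, write
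$$e_{00}\ot x=(e_{0i_1}\ot b_0)\,\rho(a_1)\,(e_{i_1i_2}\ot b_1)\,\rho(a_2)\cdots\rho(a_n)\,(e_{i_n0}\ot b_n).$$
The inner letters $e_{i_ki_{k+1}}\ot b_k$ lie in $\ker E_D$. Splitting the two outer letters along $D\oplus\ker E_D$, we get a sum of four reduced words, so $h(x)=0$.

For uniqueness, consider a word of $W$ with at least one letter in $V_1$. Move the factors from $D$ into the neighbouring letters of $Z$, or to the ends, and those from $\rho(\Pol(H))$ into the neighbouring letters of $V_1$. Its matrix entries then appear as sums of admissible words. So these words and the elements $\nu(c)b$ span a dense subspace.
\end{proof}

\begin{remark}
The reduced fundamental algebra of the tree in \cite{FT24} is a quotient of $C(\GG)$. Its fundamental state has a faithful GNS representation and satisfies, by construction, the conditions of Corollary \ref{CorHaar}. So we also recover its identification with $C_r(\GG)$, which we shall not need.
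\end{remark}

\subsection{Removing the amalgamation}

In this subsection $H$ is trivial. For $t\in\Z_N$, let $\chi_t$ be the character of $C(\GG)$ with $\chi_t(u_{ij})=\delta_{i,j+t}$ and $\chi_t\circ\nu_i=\varepsilon_G$. The translations $\theta_{(s,t)}=(\chi_{-s}\ot\id\ot\chi_t)(\Delta\ot\id)\Delta$ preserve $h$, and
$$\theta_{(s,t)}(u_{ij})=u_{i+s,j+t},\qquad\theta_{(s,t)}\circ\nu_i=\nu_{i+s}.$$
They define an action of $\Gamma=\Z_N^2$ on $C_r(\GG)$ which leaves $C_r(\SN)$ invariant. Let
$$Y=C_r(\SN)\rtimes\Gamma\ \subset\ X=C_r(\GG)\rtimes\Gamma,$$
with canonical unitaries $v_g$ and faithful state $\widetilde h(\sum_gx_gv_g)=h(x_0)$. For $g=(i,j)\in\Gamma$ write $u_g=u_{ij}$. Put $q=u_{00}$ and $Q_N=qYq$, with the trace $N\widetilde h$.

\begin{theorem}\label{ThmCrossed}
There are state preserving isomorphisms
$$C_r(\GG)\rtimes\Gamma\simeq M_N\big(C_r(G)*Q_N\big)\quad\text{and}\quad\Linf(\GG)\rtimes\Gamma\simeq M_N\big(\Linf(G)*Q_N''\big).$$
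\end{theorem}

\begin{proof}
The admissible words span a $C_r(\SN)$-bimodule and $h_S$ is a trace. By Corollary \ref{CorHaar}, $C_r(\SN)$ thus centralizes $h$, so $Y$ centralizes $\widetilde h$. The elements $v_{(0,s)}qv_{(0,t)}^*\in Y$ are matrix units with diagonal $(u_{0s})_s$. Hence $(X,\widetilde h)\simeq(M_N(qXq),\tr\ot N\widetilde h)$.

The map $\sigma(a)=\nu_0(a)q$ is a state preserving embedding of $C_r(G)$ into $qXq$. Since $\nu_i(a)=\sum_jv_{(i,j)}\sigma(a)v_{(i,j)}^*$, the algebra $X$ is generated by $Y$ and $\sigma(C_r(G))$. Therefore $qXq$ is generated by $Q_N$ and $\sigma(C_r(G))$, and it remains to prove that these two algebras are free.

The centred elements of $Q_N$ are sums of terms $bv_\gamma$ with $b\in qC_r(\SN)u_\gamma$, where $\gamma\neq0$ or $h_S(b)=0$. Take an alternating product of such terms and of $n\geq1$ centred elements $\sigma(a_k)$, and move all the unitaries to the right. The result has the form
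$$b_0\nu_{i_1}(a_1)b_1\cdots\nu_{i_n}(a_n)b_n\,v_g,$$
where, for some $g_k=(i_k,j_k)\in\Gamma$ and all $1\leq k<n$,
$$b_k\in u_{g_k}C_r(\SN)u_{g_{k+1}},\qquad\text{and}\qquad g_k\neq g_{k+1}\ \text{ or }\ h_S(b_k)=0.$$
Suppose that $i_k=i_{k+1}=i$. Then $h_S(b_ku_{ij})=h_S(b_ku_{g_{k+1}}u_{ij}u_{g_k})$ vanishes unless $g_k=g_{k+1}=(i,j)$, and in that case it equals $h_S(b_k)=0$. So the word in front of $v_g$ is admissible, and $\widetilde h$ vanishes on the product. This proves the first isomorphism. The second follows by taking bicommutants in the GNS representations.
\end{proof}

\section{Approximation properties}

We prove Theorem \ref{THMA} together with its amalgamated version \cite[Theorem 4.1]{FT24}.

\begin{theorem}\label{ThmMain}
Let $H$ be a dual quantum subgroup of $G$, $N\geq1$ and $\GG=G\wr_{*,H}\SN$.
\begin{enumerate}
\item $\widehat\GG$ is exact if and only if $\widehat G$ is.
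\item For $\Irr(H)$ finite, $\widehat\GG$ has the Haagerup property if and only if $\widehat G$ does.
\item For $G$ of Kac type and $H$ co-amenable, $\widehat\GG$ is hyperlinear if and only if $\widehat G$ is.
\item $\GG$ is not co-amenable if $N\geq5$, or if $N\geq3$ and $H\neq G$. For $N=2$, it is co-amenable if and only if $G*_HG$ is. When $H$ is trivial, this last condition means that $G$ is trivial or $\Z_2$.
\item $\widehat\GG$ is K-amenable if and only if $\widehat G$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$, $(2)$, $(3)$. By Theorem \ref{ThmHaar}, $\rho$ embeds $C_r(G)$ in $M_N(C_r(\GG))$, and it embeds $\Linf(G)$ in $M_N(\Linf(\GG))$ with a state preserving normal conditional expectation. So each property passes from $\widehat\GG$ to $\widehat G$. Also, a free product of traces is a trace, so $\GG$ is of Kac type when $G$ is.

For the converse, let first $H$ be trivial. The regular representation of $Y$ embeds $Q_N$ in $M_{N^2}(C_r(\SN))$, preserving the traces up to normalization. By Section \ref{SectionQperm}, $Q_N$ is exact, and $Q_N''$ is embeddable and has the Haagerup property. By (F1) and Theorem \ref{ThmCrossed}, each property passes from $\widehat G$ to the crossed product by $\Gamma$, and then to its subalgebra $C_r(\GG)$ or $\Linf(\GG)$.

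For non-trivial $H$, which is not needed for Theorem \ref{THMA}, the two free factors in Theorem \ref{ThmHaar} inherit the property from $\widehat G$ and $\widehat{\SN}$, being tensor products of algebras which have it. One concludes with the amalgamated forms of (F1). They hold over any amalgam for exactness \cite{Dy04}, over a finite dimensional one for the Haagerup property \cite[Corollary C]{CKSVW23}, and over a hyperfinite one for embeddability \cite[Corollary 4.5]{BDJ08}.

$(4)$. Suppose that $\GG$ is co-amenable, so that $h$ is faithful on $C(\GG)$. Then its restriction $h_S$ is faithful on $C(\SN)$, whence $N\leq4$. Let $x_1,\dots,x_m\in\Irr(G)$ be such that $E_H(a^*a')=0$ whenever $a$ and $a'$ are coefficients of $u^{x_r}$ and $u^{x_s}$ with $r\neq s$. We claim that
\begin{equation}\label{EqCount}
m(N-1)\leq N.
\end{equation}
The C*-algebra $B$ generated by the $\nu_i(C(G))$ acts faithfully on the GNS space $K=\overline{B\xi}$ of $h\vert_B$. Let $K_i$ be the closed span of the vectors $\nu_{i_1}(a_1)\cdots\nu_{i_n}(a_n)\xi$ with $n\geq1$, $i_1=i$, $i_k\neq i_{k+1}$ and $E_H(a_k)=0$. By Corollary \ref{CorHaar}, $K$ is the orthogonal sum of $\overline{\nu(C(H))\xi}$ and the $K_i$. The projections $f_i$ onto $K_i^\perp$ therefore satisfy
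$$\sum_if_i\geq N-1,\qquad f_i\nu_i(a)f_i=0\quad\text{if }E_H(a)=0.$$
Extend the character $\varepsilon\vert_B$ to a state $\varphi$ on $\mathcal B(K)$. Then $B$ lies in the multiplicative domain of $\varphi$. Fix $i$, and let $P_s$ be the projection onto the closed span of the spaces $\nu_i(a)f_iK$, where $a$ is a coefficient of $u^{x_s}$. By the choice of the $x_s$, the $P_s$ are pairwise orthogonal. The unitary $U=(\id\ot\nu_i)(u^{x_s})$ satisfies
$$U(1\ot f_i)U^*\leq1\ot P_s\qquad\text{and}\qquad(\id\ot\varepsilon)(U)=1.$$
Applying $\id\ot\varphi$ gives $\varphi(f_i)\leq\varphi(P_s)$. Summing over $s$ gives $m\varphi(f_i)\leq1$, and summing over $i$ gives \eqref{EqCount}.

If $H\neq G$, take the trivial representation and any $x\notin\Irr(H)$. Then \eqref{EqCount} with $m=2$ forces $N\leq2$. If $H$ is trivial, any distinct $x_s$ can be used, by the orthogonality relations, so $N=2$ forces $\vert\Irr(G)\vert\leq2$. Now if $\Irr(G)=\{1,x\}$, then $\overline x=x$ and $x\ot x=1\oplus lx$ for some integer $l$. The dimension of $x$ thus divides $1$, and $G=\Z_2$.

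Finally, let $N=2$, with no assumption on $\GG$. Each row of $(u_{ij})$ spans $C(S_2^+)=\C^2$, which is therefore central. So $C(\GG)=C(G*_HG)\ot\C^2$, as in \cite{Bi04,FT24}. The Haar state of $G*_HG$ is the free product state \cite[Proposition 2.4]{Ve04}, so Corollary \ref{CorHaar} gives $h=h_{G*_HG}\ot h_S$. Hence $\GG$ is co-amenable if and only if $G*_HG$ is. This is the case for $H$ trivial and $G$ trivial or $\Z_2$, since the infinite dihedral group is amenable.

$(5)$. By Theorem \ref{ThmHaar}, $\nu_0$ descends to the reduced C*-algebras. As $\varepsilon\circ\nu_0=\varepsilon_G$, a class $\alpha$ as in \eqref{EqK} for $\GG$ pulls back to such a class for $G$.

Conversely, suppose that $\widehat G$ is K-amenable. Restricting classes and taking exterior products in \eqref{EqK}, we see that the duals of $H$ and of $H\times\SN$ are K-amenable. So the maps from $A_0,A_1,A_2$ onto their reduced versions are KK-equivalences. By Theorem \ref{ThmHaar}, $\id\ot\lambda_\GG$ is the canonical map $A\to A_r$. It factors as $A\to A'\to A_r$, where $A'$ is the full amalgamated free product of these reduced versions. The first arrow is a KK-equivalence by (F3), and the second by (F2). Hence $\lambda_\GG$ is a KK-equivalence.
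\end{proof}

\begin{remark}
Theorem \ref{THMA} is the case of trivial $H$, together with the co-amenability of $S_3^+$ and $S_4^+$. For $N\in\{3,4\}$ and general $H$, assertion $(4)$ is slightly stronger than in \cite[Theorem 4.1]{FT24}, where $G$ is of Kac type and $H$ satisfies an additional properness condition.
\end{remark}

\end{document}
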